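\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\Hom{\operatorname{Hom}}
\def\Sing{\operatorname{Sing}}
\def\Supp{\operatorname{Supp}}
\def\ssup{\operatorname{\underline{Supp}}}
\def\Spec{\operatorname{Spec}}
\def\thick{\operatorname{thick}}
\def\tsp{\operatorname{Spec}_{\triangle}}
\def\tsup{\operatorname{Supp}_{\triangle}}
\def\CI{\mathrm{CI}}
\def\HS{\mathrm{HS}}
\def\dpf{\mathrm{D^{perf}}}
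\def\db{\mathrm{D^{b}}}
\def\dqc{\mathrm{D^{b}_{qc}}}
\def\ds{\mathrm{D^{sg}}}
\def\tpf{\mathcal{S}^{\mathrm{perf}}}
\def\tb{\mathcal{S}^{\mathrm{b}}}
\def\ts{\mathcal{S}^{\mathrm{sg}}}
\def\ol{\overline}

\begin{document}
\title[A short proof of Matsui's theorem]{A short proof of Matsui's theorem on spectra of derived and singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsui's theorem embeds a noetherian scheme, its complete intersection locus and its hypersurface locus into the spectra of its perfect derived, bounded derived and singularity categories, and determines these spectra in quasi-affine cases.
We deduce it from one d\'evissage lemma and two computations over local rings, without assuming any classification or localization theorem.
For the singularity category we remove the separated and Gorenstein hypotheses.
We also show that this part of the theorem needs a topological condition, which is automatic when the singular locus is closed, and we determine that condition exactly.
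\end{abstract}

\maketitle

\section{Introduction}

The thick subcategories of a triangulated category of geometric origin often remember the underlying space.
This is the content of the classification theorems of Hopkins, Neeman and Thomason for perfect complexes \cite{Hop, Nee, Tho}, and of Takahashi and Stevenson for singularity categories of hypersurfaces \cite{Tak10, Ste}.
When there is a tensor product, Balmer \cite{Bal} recovers the space from the prime ideals.
Matsui \cite{Mat21} defined {\it prime thick subcategories} and a {\it spectrum} $\tsp(\cT)$ for a triangulated category $\cT$ with no tensor product.
His main theorem \cite[Theorem 1.2]{Mat21} concerns the perfect derived category $\dpf(X)$, the bounded derived category $\db(X)$ and the singularity category $\ds(X)$ of a noetherian scheme $X$.
Our purpose is to give a short, self-contained proof of it, in the following form.

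\begin{thm}[Corollaries \ref{imm} and \ref{surj}]\label{main}
The following hold for every noetherian scheme $X$.
\begin{enumerate}[\rm(1)]
\item
The assignment $x \mapsto \{M \mid M_x \cong 0\}$ is an immersion
$$
X \hookrightarrow \tsp(\dpf(X)).
$$
For quasi-affine $X$ it is a homeomorphism.
\item
The same formula defines an immersion
$$
\CI(X) \hookrightarrow \tsp(\db(X)).
$$
For quasi-affine regular $X$ it is a homeomorphism.
\item
The assignment $x \mapsto \{M \mid M_x \text{ is perfect}\}$ is a continuous injection
$$
\HS(X) \hookrightarrow \tsp(\ds(X)),
$$
which is bijective when $X$ is quasi-affine and locally a hypersurface.
It is an immersion (hence a homeomorphism in the case just mentioned) if and only if
\begin{itemize}
\item[$(*)$]
the closure in $X$ of each proper closed subset of $\HS(X)$ is contained in $\Sing(X)$.
\end{itemize}
Condition $(*)$ holds whenever $\Sing(X)$ is closed, for instance when $X$ is excellent.
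\end{enumerate}
\end{thm}

\noindent
An immersion means a homeomorphism onto a subspace.
The subspaces $\Sing(X)$, $\CI(X)$ and $\HS(X)$ of $X$ consist of the points whose local rings are singular, complete intersections and singular hypersurfaces, respectively.

Parts (1) and (2) are exactly Matsui's statements.
Part (3) is stated in \cite{Mat21} for separated Gorenstein schemes and without $(*)$.
We need neither of those two hypotheses, but {\it the statement without $(*)$ is false}.
Example \ref{ex} is an affine Gorenstein scheme, locally a hypersurface, for which no immersion $\HS(X) \hookrightarrow \tsp(\ds(X))$ exists.
Thus (3) proves Matsui's assertion about his map in every case in which it is true.

The proof in \cite{Mat21} quotes the classification theorems above and Pollitz's theorem on complete intersections \cite{Pol}.
It passes from $X$ to a local ring through a separate localization theorem for each of the three categories; for $\ds(X)$ this involves Krause's stable derived category \cite{Kra} and Buchweitz's equivalence \cite{Buc}.
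Matsui later derived (1) from a general comparison with the Balmer spectrum \cite{Mat23}, an argument which still rests on Thomason's classification.
Takahashi \cite{Tak23} extended the classification behind the affine case of (3) to locally dominant rings; see also \cite{KT}.
Further work on the spectrum includes \cite{HO, Mk}.

We use none of these results.
The idea is to treat a morphism $I \to \cO_X$ from a perfect complex as a function on $X$, and to prove a Nullstellensatz for multiplicative families of such functions (Lemma \ref{key}).
We apply this lemma to three families.
\begin{itemize}
\item
The functions invertible at $x$ give the passage from $X$ to $\cO_{X,x}$, for all three categories at once.
\item
The powers of one function give the local statement for perfect complexes.
\item
The ordinary functions not vanishing at $x$ give the surjectivity for quasi-affine $X$.
\end{itemize}
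The complete intersection and hypersurface hypotheses enter only through one explicit resolution and one short exact sequence.

Several ingredients are borrowed.
Lemma \ref{key} is a variant of the tensor nilpotence theorem of \cite{Hop, Nee, Tho}, and its second application is the argument of those papers.
The local statements, Propositions \ref{ci} and \ref{hs}, are known; we prove them in full and give their sources as they appear.
Our contribution is the uniform argument that replaces the localization and classification theorems, together with the sharp form of (3).

Section 2 contains the definitions, the key lemma and the passage to stalks.
Section 3 proves the local statements and constructs the three maps.
Section 4 treats quasi-affine schemes and ends with the counterexample.

\section{Spectra and stalks of thick subcategories}

The goal of this section is Proposition \ref{stalk}, which tests membership in certain thick subcategories on a single stalk.
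We first fix notation and list the standard facts that we take for granted; see \cite{Stacks} for background.

\begin{conv}\label{conv}
\begin{enumerate}[\rm(1)]
\item
Subcategories are strictly full, and $\thick(-)$ denotes thick closure.
The thick closure of a triangulated subcategory consists of the direct summands of its objects.
For a thick subcategory $\cX \subseteq \cT$, the objects vanishing in $\cT/\cX$ are those of $\cX$, and the thick subcategories of $\cT/\cX$ correspond to those of $\cT$ containing $\cX$.
\item
$X$ is a noetherian scheme, and local rings are commutative noetherian.
Tensor products, pullbacks and pushforwards are derived.
Inside the derived category of $\cO_X$-modules we have $\dpf(X) \subseteq \db(X) \subseteq \dqc(X)$, the last two consisting of the complexes with bounded coherent and bounded quasi-coherent cohomology.
Each is stable under tensoring with perfect complexes.
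By (1), we regard the thick subcategories of $\ds(X) = \db(X)/\dpf(X)$ as the thick subcategories of $\db(X)$ containing $\dpf(X)$.
\item
A quasi-coherent sheaf is the filtered union of its coherent subsheaves.
For $M \in \db(X)$, the functor $\Hom(M,-)$ commutes with filtered colimits of quasi-coherent sheaves, because local Ext sheaves and cohomology on $X$ do.
\item
Over a local ring $(R,\fm,k)$, an object $M \in \db(R)$ is zero (resp.\ perfect) if and only if $k \otimes_R M$ is zero (resp.\ bounded).
If $R$ is regular then every $M$ is perfect; otherwise $k$ is not perfect.
\item
We put $\Supp M := \{x \mid M_x \not\cong 0\}$ and $\ssup M := \{x \mid M_x \text{ is not perfect}\}$.
For $M \in \db(X)$ both sets are closed in $X$, and $M$ is perfect if and only if $\ssup M = \emptyset$.
\end{enumerate}
\end{conv}

\begin{dfn}[\cite{Mat21, Mat23}]\label{prime}
A thick subcategory $\cP$ of an essentially small triangulated category $\cT$ is {\it prime} if, among the thick subcategories strictly containing $\cP$, there is a smallest one.
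The {\it spectrum} $\tsp(\cT)$ is the set of primes.
Its closed subsets are the intersections of sets of the form $\tsup(M) := \{\cP \mid M \notin \cP\}$ with $M \in \cT$.
\end{dfn}

The wording in \cite{Mat21} asks for a unique minimal element; it is corrected to the above in \cite{Mat23}.
Remark \ref{minimal} shows that our results hold with either wording.

We shall need a supply of perfect complexes.

\begin{lem}[{\cite[Lemma 3.4]{Tho}}]\label{enough}
Every closed subset $Z$ of $X$ is the support of a perfect complex.
\end{lem}

If $X$ is quasi-affine, the sets $X_a := \{x \mid a(x) \ne 0\}$ with $a \in \Gamma(X,\cO_X)$ form an open basis.
Then $X \setminus Z = X_{a_1} \cup \dots \cup X_{a_n}$, and the Koszul complex on $a_1,\dots,a_n$ has support $Z$.
To keep the paper self-contained, we deduce the general case from the quasi-affine case of our results in Section 4.

\begin{dfn}
A {\it generalized function} on $X$ is a morphism $e: I \to \cO_X$ in $\dpf(X)$.
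It acts on a complex $M$ by $e_M := e \otimes 1: I \otimes M \to M$.
The product of $e'$ and $e$ is $e'e := e' \otimes e$, so that $(e'e)_M = e_M \circ e'_{I \otimes M}$.
We say that $e$ {\it kills} a morphism $g: M \to L$ if $g \circ e_M = 0$, and that $e$ {\it vanishes} at $z \in X$ if its pullback to $\Spec k(z)$ is the zero morphism.
\end{dfn}

\begin{ex}\label{eps}
\begin{enumerate}[\rm(1)]
\item
Elements of $\Gamma(X,\cO_X)$ are generalized functions with $I = \cO_X$.
\item
For a perfect complex $P$, define $\varepsilon(P)$ by completing the coevaluation to a triangle
$$
I \xrightarrow{\varepsilon(P)} \cO_X \to P \otimes P^\vee \to I[1].
$$
Then $\varepsilon(P)$ is invertible outside $\Supp P$, and it vanishes at each $z \in \Supp P$.
Indeed, the pullback $V$ of $P$ to $k(z)$ is non-zero, so $k(z) \to V \otimes V^\vee$ is non-zero and hence a split monomorphism.
\end{enumerate}
\end{ex}

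\begin{lem}\label{key}
Let $\Sigma$ be a family of generalized functions that contains $1$ and is closed under products, and let $L \in \dqc(X)$.
Suppose that at each point of $\Supp L$ some member of $\Sigma$ vanishes.
Then every morphism $M \to L$ with $M \in \db(X)$ is killed by a member of $\Sigma$.
\end{lem}

\begin{proof}
Call an object of $\dqc(X)$ {\it good} if every morphism to it from an object of $\db(X)$ is killed by a member of $\Sigma$.
Good objects form a triangulated subcategory.
Closure under shifts is clear, so take a triangle $N' \to N \to N'' \to N'[1]$ with $N', N''$ good, and $g: M \to N$.
Some $e \in \Sigma$ kills $M \to N''$, so $g \circ e_M$ lifts to $I \otimes M \to N'$.
If $e' \in \Sigma$ kills this lift, then $e'e$ kills $g$.
Moreover, by Convention \ref{conv}(3), a quasi-coherent sheaf is good if all its coherent subsheaves are.

It therefore suffices to show that each coherent sheaf $F \ne 0$ with $\Supp F \subseteq \Supp L$ is good.
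We use noetherian induction on $\Supp F$.
Let $z$ be the generic point of an irreducible component of $\Supp F$, and let $i: \Spec k(z) \to X$ and $j: \Spec \cO_{X,z} \to X$ be the canonical morphisms.
The object $i_*k(z)$ is a quasi-coherent sheaf with support $\ol{\{z\}}$.
It is good, because $\Hom(M, i_*k(z)) \cong \Hom(i^*M, k(z))$ and $i^*e = 0$ for some $e \in \Sigma$.
Since $F_z$ has finite length, $j_*F_z$ is an iterated extension of copies of $i_*k(z)$, and so is a good sheaf with the same support.
The kernel and cokernel of $F \to j_*F_z$ are supported in $\Supp F \setminus \{z\}$.
Their coherent subsheaves are good by induction, so they are good themselves.
Hence $F$ is good.
\end{proof}

The first application clears denominators of morphisms.
It is an analogue of Deligne's formula, and of the extension of morphisms of perfect complexes in \cite[Section 5]{TT}.

\begin{lem}\label{lift}
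Let $j: W \to X$ be an open immersion or the canonical morphism $\Spec \cO_{X,x} \to X$.
Let $M, N \in \db(X)$ and $\alpha: j^*M \to j^*N$.
Then there are a generalized function $e: I \to \cO_X$ with $j^*e$ invertible and a morphism $f: I \otimes M \to N$ such that $j^*f = \alpha \circ j^*e_M$.
\end{lem}

\begin{proof}
Complete the unit of adjunction to a triangle $N \to j_*j^*N \to L \to N[1]$.
Then $L \in \dqc(X)$ and $j^*L \cong 0$.
Let $\Sigma$ consist of the $e$ with $j^*e$ invertible.
For $z \in \Supp L$, the set $\ol{\{z\}}$ misses $j(W)$, because $j(W)$ is stable under generization.
If $P$ is perfect with support $\ol{\{z\}}$, then $\varepsilon(P)$ lies in $\Sigma$ and vanishes at $z$.

Let $\alpha': M \to j_*j^*N$ be adjoint to $\alpha$.
By Lemma \ref{key}, some $e \in \Sigma$ kills the composite $M \to j_*j^*N \to L$.
So $\alpha' \circ e_M$ lifts to a morphism $f: I \otimes M \to N$, and adjunction gives $j^*f = \alpha \circ j^*e_M$.
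\end{proof}

For a subcategory $\cX \subseteq \db(X)$, write $\cX_x := \thick\{M_x \mid M \in \cX\} \subseteq \db(\cO_{X,x})$.

\begin{prop}\label{stalk}
Let $\cT$ be $\dpf(X)$ or $\db(X)$, let $x \in X$, and let $\cX$ be a thick subcategory of $\cT$ containing all objects of $\cT$ with zero stalk at $x$.
If $N \in \cT$ and $N_x \in \cX_x$, then $N \in \cX$.
\end{prop}

\begin{proof}
By assumption, a morphism of $\cT$ that is invertible at $x$ has its cone in $\cX$.
In particular, if $M \in \cX$ and $e: I \to \cO_X$ is invertible at $x$, then $I \otimes M \in \cX$.
So by Lemma \ref{lift}, every morphism between stalks of objects of $\cX$ is isomorphic to the stalk of a morphism in $\cX$.
The objects isomorphic to such stalks therefore form a triangulated subcategory, and $N_x$ is a direct summand of one of them.

Lifting the projection onto $N_x$ by Lemma \ref{lift}, we get $f: M \to N$ with $M \in \cX$ and $f_x$ a split epimorphism.
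Lifting a section of $f_x$, we get $g: N' \to M$ in $\cT$ with $(fg)_x$ invertible.
In $\cT/\cX$, the morphism $fg: N' \to N$ is an isomorphism that factors through $M \cong 0$.
Hence $N \in \cX$.
\end{proof}

\section{Prime thick subcategories attached to points of noetherian schemes}

In this section we construct the three maps of Theorem \ref{main}.
We work first over a local ring $(R,\fm,k)$.
It is a {\it complete intersection} (resp.\ a {\it hypersurface}) if its completion is the quotient of a regular local ring by a regular sequence (resp.\ by a non-zero element).
Such rings are Cohen--Macaulay.

\begin{lem}\label{cut}
Let $\ol{R}$ be the quotient of $R$ by a regular sequence in $\fm$.
For $M \in \db(R)$, put $\ol{M} := \ol{R} \otimes_R M \in \db(\ol{R})$.
Then $\ol{M}$ is zero (resp.\ perfect) if and only if $M$ is.
Restriction of scalars sends $\thick(\ol{M})$ into $\thick(M)$, and in particular $\dpf(\ol{R})$ into $\dpf(R)$.
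\end{lem}

\begin{proof}
We have $k \otimes_{\ol{R}} \ol{M} \cong k \otimes_R M$.
Over $R$, the complex $\ol{M}$ is the tensor product of $M$ with a Koszul complex, so it lies in $\thick(M)$.
\end{proof}

The next result is due to Hopkins and Neeman \cite{Hop, Nee} for perfect complexes, and to Dwyer, Greenlees and Iyengar \cite{DGI} for complete intersections.
In the second case we use the cone of Eisenbud's operator \cite{Eis}; compare \cite{Ber, Pol}.

\begin{prop}\label{ci}
Let $0 \not\cong M \in \db(R)$.
If $M$ is perfect or $R$ is a complete intersection, then $\thick(M)$ contains every perfect complex $G$ with $\Supp G \subseteq \{\fm\}$.
\end{prop}

\begin{proof}
Let $M$ be perfect.
Then $e := \varepsilon(M)$ vanishes at $\fm$.
Lemma \ref{key}, applied to the powers of $e$ and to $1_G$, gives $(e^n)_G = 0$ for some $n$.
This morphism is a composite of morphisms $e_N$ with $N$ perfect.
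The cone $M \otimes M^\vee \otimes N$ of $e_N$ lies in $\thick(M)$, since $M^\vee \otimes N \in \thick(R)$.
So $(e^n)_G$ is both zero and invertible modulo $\thick(M)$, and $G \in \thick(M)$.

Let $R$ be a complete intersection.
By the first case, it suffices to find a non-zero perfect complex in $\thick(M)$.
The quotient of $R$ by a maximal regular sequence is artinian, hence equal to the corresponding quotient of the completion.
By Lemma \ref{cut} we may therefore assume that $R$ is the quotient of a regular local ring by a regular sequence, and we treat all such rings by induction on the length of the sequence.
If the length is $0$, then $M$ is perfect.
Otherwise $R = S/(f)$ with $f$ a non-zerodivisor, and by induction the thick closure of $M$ in $\db(S)$ contains a non-zero perfect complex $P$.
Then $R \otimes_S P$ is a non-zero perfect complex in $\thick(R \otimes_S M)$.
It remains to see that $R \otimes_S M \in \thick(M)$ in $\db(R)$.

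Let $F$ be a bounded above free resolution of $M$ over $R$.
Lift it to a graded free $S$-module $E$ with an endomorphism $d$ of degree $1$.
Then $d^2 = ft$ for some $t$, and $dt = td$ because $f$ is a non-zerodivisor.
Hence
$$
C^n := E^n \oplus E^{n+1}, \qquad \partial(u,v) := (du + fv,\, -tu - dv)
$$
defines a complex of free $S$-modules.
The surjective chain map $C \to F$ given by $(u,v) \mapsto u \bmod f$ has acyclic kernel: a cycle $(fu,v)$ satisfies $v = -du$, and so equals $\partial(0,u)$.
Thus $R \otimes_S M \cong C/fC$.
The pairs $(0,v)$ form a subcomplex $F[1]$ of $C/fC$ with quotient $F$, so $C/fC \in \thick(M)$.
\end{proof}

The hypersurface counterpart is due to Takahashi \cite{Tak10}.
It says that hypersurfaces are dominant in the sense of \cite{Tak23}, where reduction modulo a regular element is also used.

\begin{prop}\label{hs}
If $R$ is a hypersurface and $M \in \db(R)$ is not perfect, then $k \in \thick(R \oplus M)$.
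\end{prop}

\begin{proof}
We use only that $R$ is Cohen--Macaulay with $\dim_k \fm/\fm^2 \le \dim R + 1$.
If $\dim R > 0$, prime avoidance gives a non-zerodivisor in $\fm \setminus \fm^2$, and the quotient by it has the same two properties.
By Lemma \ref{cut} we may thus assume that $R$ is artinian, say of length $n$, and that $\fm = (\pi)$.
Every finitely generated $R$-module is then a direct sum of modules $R/(\pi^i)$.

A high syzygy of $M$ is a non-free module in $\cX := \thick(R \oplus M)$.
So the least $i \ge 1$ with $R/(\pi^i) \in \cX$ satisfies $i < n$.
The exact sequence
$$
0 \to R/(\pi^i) \xrightarrow{\binom{1}{\pi}} R/(\pi^{i-1}) \oplus R/(\pi^{i+1}) \xrightarrow{(\pi,\ -1)} R/(\pi^i) \to 0
$$
shows that $R/(\pi^{i-1}) \in \cX$.
Hence $i = 1$.
\end{proof}

We return to the scheme $X$.
For $x \in X$ put
\begin{align*}
\tpf(x) &:= \{M \in \dpf(X) \mid M_x \cong 0\}, \\
\tb(x) &:= \{M \in \db(X) \mid M_x \cong 0\}, \\
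\ts(x) &:= \{M \in \db(X) \mid M_x \text{ is perfect}\}.
\end{align*}

\begin{thm}\label{primes}
\begin{enumerate}[\rm(1)]
\item
$\tpf(x)$ is prime in $\dpf(X)$ for every $x \in X$.
\item
$\tb(x)$ is prime in $\db(X)$ for every $x \in \CI(X)$.
\item
$\ts(x)$ is prime in $\ds(X)$ for every $x \in \HS(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\cS$ for the subcategory in question.
In (1) and (2), let $G$ be a perfect complex with support $\ol{\{x\}}$.
In (3), let $G$ be the structure sheaf of the reduced subscheme $\ol{\{x\}}$, so that $G_x = k(x)$.
In each case $G \notin \cS$.

Let $\cX \supsetneq \cS$ be thick, and take $M \in \cX \setminus \cS$.
In (1) and (2), Proposition \ref{ci} gives $G_x \in \thick(M_x) \subseteq \cX_x$.
In (3), $\cX$ contains $\cO_X$ and $\tb(x)$, and Proposition \ref{hs} gives $G_x \in \cX_x$.
In all cases $G \in \cX$ by Proposition \ref{stalk}.
So $\thick(\cS, G)$ is the smallest thick subcategory strictly containing $\cS$.
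\end{proof}

\begin{cor}\label{imm}
The three maps in Theorem \ref{main} are continuous injections.
The first two are immersions, and the third is an immersion if and only if $(*)$ holds.
\end{cor}

\begin{proof}
Let $\cS$ be one of the maps and $Y$ its domain.
Put $\sigma := \Supp$ for the first two maps and $\sigma := \ssup$ for the third.
Of two distinct points $x, y \in Y$ we may assume $y \notin \ol{\{x\}}$, and then the object $G$ of the preceding proof lies in $\cS(y) \setminus \cS(x)$.
So $\cS$ is injective.
The inverse image of $\tsup(M)$ is $Y \cap \sigma(M)$.
Hence $\cS$ is continuous, and it is an immersion if and only if every proper closed subset of $Y$ is an intersection of sets $Y \cap \sigma(M)$.
For the first two maps this holds by Lemma \ref{enough}.

For the third, the sets $\ssup M$ are exactly the closed subsets of $X$ contained in $\Sing(X)$.
Indeed, if $Z$ is such a subset with its reduced structure, then $\ssup \cO_Z$ is closed in $Z$ and contains its generic points, so equals $Z$.
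If $(*)$ holds, a proper closed subset $C = Y \cap \ol{C}$ of $Y$ thus has the form $Y \cap \ssup M$.
Conversely, if $C \ne Y$ is an intersection of such sets, then $\ol{C} \subseteq \ssup M \subseteq \Sing(X)$ for some $M$.
\end{proof}

\section{Spectra for quasi-affine schemes}

This section proves the surjectivity statements.
The third application of Lemma \ref{key} is a local-global principle; for principles of this kind over rings, see \cite{BIK, Let, Tak23}.

\begin{prop}\label{lg}
Let $X$ be quasi-affine and let $\cT$ be $\dpf(X)$ or $\db(X)$.
Let $\cX \subseteq \cT$ be thick and $M \in \cT \setminus \cX$.
Then there are $x \in X$ and $G \in \thick(M)$ such that $G_x$ has cohomology of finite length and $G_x \notin \cX_x$.
In particular $M_x \notin \cX_x$.
\end{prop}

\begin{proof}
Choose $G \in \thick(M) \setminus \cX$ with minimal support, and let $x$ be the generic point of an irreducible component of $\Supp G$.
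Then $G_x$ has cohomology of finite length.
Put $\Sigma := \{a \in \Gamma(X,\cO_X) \mid a(x) \ne 0\}$ and
$$
\cY := \{N \in \cT \mid a_N = 0 \text{ in } \cT/\cX \text{ for some } a \in \Sigma\}.
$$
This subcategory is thick: if $a$ and $b$ act as zero on two terms of a triangle, then $ab$ acts as zero on the third, by the long exact Hom sequence.
It contains $\cX$.
It also contains every $N \in \cT$ with $N_x \cong 0$.
Indeed, as $X$ is quasi-affine, some $a \in \Sigma$ vanishes on $\Supp N$, and Lemma \ref{key} applies to $1_N$.

For $a \in \Sigma$, the cone of $a_G$ lies in $\thick(M)$ and is supported in $\Supp G \setminus \{x\}$, so it lies in $\cX$ by minimality.
Thus every $a \in \Sigma$ acts invertibly on the non-zero object $G$ of $\cT/\cX$, and $G \notin \cY$.
By Proposition \ref{stalk}, $G_x$ is not in $\cY_x$, which contains $\cX_x$.
\end{proof}

\begin{thm}\label{inter}
Suppose that $X$ is quasi-affine.
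\begin{enumerate}[\rm(1)]
\item
Every thick subcategory of $\dpf(X)$ is the intersection of the $\tpf(x)$ that contain it.
\item
If $X$ is locally a hypersurface, then every thick subcategory of $\ds(X)$ is the intersection of the $\ts(x)$, $x \in \HS(X)$, that contain it.
\end{enumerate}
\end{thm}

\begin{proof}
Given a thick subcategory $\cX$ and an object $M \notin \cX$, take $x$ and $G$ as in Proposition \ref{lg}.

(1) Since $G_x \notin \cX_x$, Proposition \ref{ci} shows that $\cX \subseteq \tpf(x)$.
Since $M_x \notin \cX_x$, we have $M \notin \tpf(x)$.

(2) Here $\cX_x$ contains $\dpf(\cO_{X,x})$.
So $M_x$ is not perfect, which gives $x \in \HS(X)$ and $M \notin \ts(x)$.
As $G_x \in \thick(k(x))$, we have $k(x) \notin \cX_x$.
Proposition \ref{hs} now shows that $\cX \subseteq \ts(x)$.
\end{proof}

\begin{cor}\label{surj}
For quasi-affine $X$, the first map in Theorem \ref{main} is surjective.
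So is the second if $X$ is moreover regular, and so is the third if $X$ is moreover locally a hypersurface.
\end{cor}

\begin{proof}
By definition, a prime is not an intersection of strictly larger thick subcategories.
So Theorem \ref{inter} settles the first and third maps.
For regular $X$ we have $\db(X) = \dpf(X)$ and $\CI(X) = X$, so the second map equals the first.
\end{proof}

For a quasi-affine scheme, everything above used Lemma \ref{enough} only for that scheme, where we have proved it.
The general case now follows by the device, going back to \cite{TT}, of extending $P \oplus P[1]$ instead of $P$.

\begin{proof}[Proof of Lemma \ref{enough}]
Taking direct sums, we may assume $Z = \ol{\{z\}}$.
Let $U$ be maximal among the open neighborhoods of $z$ that carry a perfect complex $P$ with support $Z \cap U$; affine neighborhoods do.
Let $V$ be any affine open subset of $X$, so that $W := U \cap V$ is quasi-affine.
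Let $\cY \subseteq \dpf(W)$ consist of the objects isomorphic to restrictions of perfect complexes on $V$ supported in $Z$.
By Lemma \ref{lift} for $W \subseteq V$, this is a triangulated subcategory.
It contains an object with support $Z \cap W$, so $P|_W \in \thick(\cY)$ by Theorem \ref{inter}(1).
Hence $P|_W \oplus P' \in \cY$ for some $P'$.
The cone of the endomorphism $0 \oplus 1$ of this object is $(P \oplus P[1])|_W$, which is therefore isomorphic to $Q|_W$ for a perfect complex $Q$ on $V$ supported in $Z$.

Let $u, v, w$ be the inclusions of $U, V, W$ in $U \cup V$.
The fiber of the difference map $u_*(P \oplus P[1]) \oplus v_*Q \to w_*(Q|_W)$ restricts to $P \oplus P[1]$ on $U$ and to $Q$ on $V$.
So it is perfect, and its support, which is closed, lies in $Z$ and contains $z$, equals $Z \cap (U \cup V)$.
By maximality $V \subseteq U$, and hence $U = X$.
\end{proof}

This completes the proof of Theorem \ref{main}.

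\begin{rem}\label{minimal}
Replacing ``smallest'' by ``unique minimal'' in Definition \ref{prime} can only enlarge the spectrum, so Corollary \ref{imm} is unaffected.
For the categories in Theorem \ref{inter} the two notions agree.
To see this, let $\sigma$ be $\Supp$ or $\ssup$ as appropriate, and put $\sigma(\cX) := \bigcup_{M \in \cX} \sigma(M)$.
By that theorem, $\cX \subseteq \cX'$ if and only if $\sigma(\cX) \subseteq \sigma(\cX')$.
Given $\cP \subsetneq \cX$, choose $x \in \sigma(\cX) \setminus \sigma(\cP)$ with minimal closure, and take $G$ as in the proof of Theorem \ref{primes}.
Then $\sigma(\thick(\cP,G)) = \sigma(\cP) \cup \{x\}$, so $\thick(\cP,G)$ is contained in $\cX$ and is minimal among the thick subcategories strictly containing $\cP$.
A unique minimal one is therefore the smallest.
\end{rem}

Our last example shows that $(*)$ cannot be dropped, even if one allows an arbitrary immersion.
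The ring is a well-known instance of Hochster's construction \cite{Hoc}.

\begin{ex}\label{ex}
Let $k$ be a field, let $B := k[t_i^2, t_i^3 \mid i \ge 1] \subseteq k[t_1,t_2,\dots]$, and let $\fp_i := (t_i^2,t_i^3)B$.
Let $R$ be the localization of $B$ at the complement of $\bigcup_i \fp_i$.
The ring $B_{\fp_i}$ is the local ring of a cusp over the field $k(t_j \mid j \ne i)$, so it is a singular hypersurface of dimension one.

The subring $B_n := k[t_i^2,t_i^3 \mid i \le n]$ meets $\fp_i$ in $0$ for $i > n$.
So a non-zero element of $B$ lies in only finitely many $\fp_i$.
Consequently, if an ideal $J$ of $B$ lies in no $\fp_i$, the same is true of $J \cap B_n$ for large $n$, and prime avoidance in $B_n$ gives an element of $J$ outside $\bigcup_i \fp_i$.
The maximal ideals of $R$ are thus the $\fp_iR$.
A ring is noetherian if its localizations at maximal ideals are noetherian and each non-zero element lies in only finitely many maximal ideals \cite[Chapter 7, Exercise 9]{AM}.
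Hence $R$ is a one-dimensional noetherian domain.

Put $X := \Spec(R \times R)$.
This scheme is affine, Gorenstein and locally a hypersurface, and $\HS(X) = \Sing(X)$ is its set of closed points.
Each $\ssup M$ is a closed subset of $X$ consisting of closed points, so it is finite.
By Corollary \ref{surj}, each $\tsup(M)$ is then finite.
Therefore every proper closed subset of $\tsp(\ds(X))$ is finite, and the same holds in each of its subspaces.
But $\HS(X)$ is the disjoint union of two infinite closed subsets.
So there is no immersion $\HS(X) \hookrightarrow \tsp(\ds(X))$.
\end{ex}

\end{document}
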